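\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Modewise Entanglement of Mixed Gaussian States under Local Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure and isotropic Gaussian states factor into two-mode states under local
unitaries, but a typical mixed Gaussian state does not. We show that a modewise
decomposition reappears when the parties may also filter their modes by
noiseless attenuation and amplification. For any number of modes, almost every
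bipartite Gaussian state is equivalent under these operations to a product of
single modes, two-mode states, and four-mode states from one explicit family.
Every state of full rank reaches such a product in the limit. For generic states
we obtain a unique normal form and a complete set of invariants. The four-mode
factors have a positive partial transpose and cannot be dispensed with. In
particular, every bound entangled Gaussian state can be reduced locally to a
bound entangled state with two modes on each side.
\end{abstract}

\maketitle

\section{Introduction}

The Schmidt decomposition takes a special form for Gaussian states. Building on
work of Holevo and Werner \cite{HW}, Botero and Reznik \cite{BR} and Giedke
\emph{et al.} \cite{GECP} showed that local linear canonical transformations
turn any pure bipartite Gaussian state into a product of two-mode squeezed states
and vacua. Botero and Reznik extended this to isotropic mixed states, whose
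symplectic eigenvalues all coincide.

Later extensions either keep a restriction on the state or decouple only part of
it. States invariant under permutations of the modes on both sides \cite{SAI}, or
on one side \cite{LSA}, reduce to $1\times1$ or $1\times n$ modes. The negativity
can be gathered into pairs of modes precisely when a symplectic orthogonality
condition holds \cite{KBS,GK}, and the pairs may then remain correlated with each
other. The closest general result is due to Wolf \cite{Wolf}. It splits a generic
block of cross-correlations into units of one or two modes per side, but it does
not split the local covariance matrices, so the state does not factor. With
unitaries alone this cannot be remedied. The states of $n\times n$ modes depend
on $8n^2+2n$ parameters. Products with at most two modes per side in each factor,
together with all their local transforms, depend on at most $4n^2+12n$, and so
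have measure zero for $n\ge3$.

In finite dimensions the natural next step is to allow invertible local filters
\cite{VDD}. This has been done for fermionic Gaussian states \cite{Spee}. For
bosons, Giedke and Kraus \cite{GKraus} noted the obstacle that a Gaussian operator
with a bounded inverse is essentially unitary. However, the unbounded inverse of a
noiseless attenuator is the familiar noiseless amplifier \cite{RL,Micuda}, which
can be implemented to any accuracy. Such filters have been used to symmetrize
states for entanglement detection \cite{Hertz}, and an invariant of symmetric
two-mode states under Gaussian filtering was found in Ref.~\cite{Fiurasek}. We
show here that with these filters \emph{a generic mixed Gaussian state of any size
is a product of states with at most two modes on each side}. The result applies,
for example, to generic multimode squeezed light subject to loss and thermal
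noise. No symmetry or degeneracy is assumed.

In Sec.~\ref{sec:all} we state the decomposition and prove it, in limiting form,
for all states of full rank. The proof minimizes a function over an orbit, a
strategy taken from Refs.~\cite{KN,VDD}. In Sec.~\ref{sec:generic} we show that
the decomposition is exact for generic states and classify these states
completely. In Sec.~\ref{sec:ent} we identify the factors that carry
entanglement.

\section{Modewise Decomposition of Faithful Gaussian States}
\label{sec:all}

Let Alice hold $m$ modes and Bob $n\ge m$ modes, and put $N=m+n$. All states have
zero mean. We order the quadratures as $(q_1,p_1,q_2,\dots)$ and normalize the
covariance matrix (CM) $M$ so that the vacuum has $M=\frac12$. With
$\eps=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ and
$J=\eps\oplus\dots\oplus\eps$, the uncertainty relation is $M+iJ/2\ge0$. The state
has full rank, or is \emph{faithful}, when this inequality is strict.

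A \emph{step} is a map $\rho\mapsto K\rho K^\dagger/\tr(K\rho K^\dagger)$, where
$K$ is a local Gaussian unitary or a noiseless attenuator $g^{a^\dagger a}$,
$0<g<1$, on one mode. We call two states \emph{equivalent}, $\rho\simeq\rho'$, if
they are joined by a finite chain of states in which neighbors are related by a
step in one direction or the other. A backward step is a noiseless amplification
$g^{-a^\dagger a}$. Truncating this operator at a large photon number gives a
bounded filter, whose output tends to the desired state in trace norm. Equivalent
states can therefore be converted into each other by local filters, with any
accuracy and nonzero probability. The probability may decrease as the accuracy
improves. The separable states and the states with positive partial transpose
(PPT) form closed sets preserved by local filters, so both properties are shared
by equivalent states.

Our \emph{elementary} states are faithful states with CM
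\begin{equation}\label{blocks}
M=\mat{\lambda}{C}{C^T}{\lambda},\qquad
C=\alpha\openone_2,\qquad C=\beta\sigma_3,\qquad\text{or}\qquad
C=\mat{\alpha\openone_2}{\beta\sigma_3}{-\beta\sigma_3}{\alpha\openone_2},
\end{equation}
where $\alpha,\beta>0$, the $\sigma_i$ are the Pauli matrices, and scalars stand
for multiples of the identity. We call these a \emph{classical pair}, a
\emph{squeezed pair} and a \emph{quartet}. Setting $\beta=0$ for the first and
$\alpha=0$ for the second, we label each by
\begin{equation}\label{xy}
(x,y)=\frac{(\alpha,\beta)}{\lambda^2-\frac14-\alpha^2-\beta^2}.
\end{equation}

\medskip
\emph{Theorem 1: For every faithful Gaussian state $\rho$ there are states
$\rho_j\simeq\rho$ that converge in trace norm to a faithful state
\begin{equation}\label{decomp}
\widetilde\rho=\widetilde\rho_1\otimes\dots\otimes\widetilde\rho_\ell\otimes
\widetilde\rho_{A}\otimes\widetilde\rho_{B}.
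\end{equation}
Each $\widetilde\rho_i$ is a classical pair, a squeezed pair, or a quartet with
$y\le1$. The states $\widetilde\rho_A$ and $\widetilde\rho_B$ are products of
thermal states of the remaining modes.}
\medskip

It matters that the limit is faithful, since any state can be attenuated towards
the vacuum. We shall see that $\widetilde\rho$ is entangled whenever $\rho$ is,
and that for almost all states no limit is needed.

We first describe how filters act on Gaussian states. The description is a matrix
version of the standard correspondence between Gaussian operators and complex
symplectic matrices \cite{BB}. Let
$\xi=(a_1,\dots,a_N,a_1^\dagger,\dots,a_N^\dagger)^T$ and
$V=\frac12\langle\{\xi,\xi^\dagger\}\rangle$. In this basis put
$Z=\diag(1,-1)$ and $\Omega=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$,
and define a Hermitian matrix $P$ and a symmetric matrix $Q$ by
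\begin{equation}\label{PQ}
1-\left(V+\tfrac12\right)^{-1}=\mat{P}{Q}{\bar Q}{\bar P}.
\end{equation}
The Husimi function has covariance $V+\frac12$. Hence the matrix elements of
$\rho$ between the vectors $|z)=e^{z\cdot a^\dagger}\ket0$ are
\begin{equation}\label{kernel}
(z|\rho|z')\propto\exp\left(z^\dagger Pz'+\tfrac12z^\dagger Q\bar z
+\tfrac12z'^T\bar Qz'\right).
\end{equation}
The uncertainty relation reads $V+Z/2\ge0$, and
$V+Z/2=(V+\frac12)-\diag(0,1)$. By Schur complements it is equivalent to $P\ge0$,
and the state is faithful iff $P>0$. In that case the Woodbury formula gives
\begin{equation}\label{h}
h:=Z\,(V+Z/2)^{-1}Z-Z=\mat1Q01\mat{-P}00{E}\mat10{\bar Q}1,\qquad E=\bar P^{-1}.
\end{equation}
Let $\cS$ be the set of all matrices of the form on the right, with $P>0$ and
$Q=Q^T$. Block multiplication shows that these are exactly the Hermitian
solutions of
\begin{equation}\label{anti}
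h\Omega h^T=-\Omega
\end{equation}
whose lower right block $E$ is positive definite. The faithful states form the
open subset of $\cS$ on which the right side of (\ref{PQ}) is less than $1$.

Let $\cG=Sp(2m,\mathbb C)\times Sp(2n,\mathbb C)$ be the group of complex matrices
$k$ that satisfy $k\Omega k^T=\Omega$ and do not mix Alice's indices with Bob's.
It acts by $h\mapsto khk^\dagger$, preserving (\ref{anti}). The elements with
vanishing lower left block form a connected subgroup $\cP$, which preserves $\cS$
and acts as
\begin{equation}\label{parabolic}
(P,Q)\mapsto(GPG^\dagger,\;GQG^T+b),
\end{equation}
with $G=G_A\oplus G_B$ invertible and $b=b_A\oplus b_B$ symmetric. Both kinds of
step act through $\cG$. A local unitary sends $V$ to $kVk^\dagger$, where
$k\in\cG$ and $kZk^\dagger=Z$, and so it sends $h$ to $khk^\dagger$. By
(\ref{kernel}), an attenuator acts as in (\ref{parabolic}) with $b=0$ and
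$G=\diag(1,\dots,g,\dots,1)$.

For $h\in\cS$ let $h^\tau$ be the element with data $(\tau P,\tau Q)$. For all
small $\tau>0$ it is a faithful state, and these states are equivalent to each
other by attenuation. We extend $\simeq$ to $\cS$ by writing $h\simeq h'$ when
$h^\tau\simeq h'^\tau$ for small $\tau$. Equivalent elements lie in one orbit of
$\cG$, and the following lemma is a local converse.

\medskip
\emph{Lemma 1: For each $h\in\cS$ we have $kh'k^\dagger\simeq h'$ whenever
$h'\in\cS$ is close enough to $h$ and $k\in\cG$ is close enough to $1$.
Consequently $khk^\dagger\simeq h$ for every $k\in\cP$.}
\medskip

To prove this we may assume that $h$ is a state, because $h\mapsto h^\tau$ is the
action of a fixed element of $\cG$. The Lie algebra of $\cG$ is
$\mathfrak g\oplus i\mathfrak g$, where $\mathfrak g$ generates the local
unitaries. The generator of an attenuator is $i$ times that of a phase shift.
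Both summands of $\mathfrak g$ are simple, so the conjugates of the attenuator
generators by local unitaries span $i\mathfrak g$. Choose a real basis
$\Lambda_1,\Lambda_2,\dots$ of $\mathfrak g\oplus i\mathfrak g$ made of such
conjugates and of elements of $\mathfrak g$. The products
$e^{t_1\Lambda_1}e^{t_2\Lambda_2}\cdots$ with small $t_i$ cover a neighborhood of
$1$. Applying the factors to $h'$ one at a time never leaves the open set of
faithful states, and each factor is a chain of at most three steps. This proves
the first claim. The second follows because $\cP$ is connected and preserves
$\cS$.

We turn to Theorem 1. Consider on $\cS$ the function
\begin{equation}\label{f}
f(h)=\ln\det E_{AA}+\ln\det E_{BB}-\ln\det E,
\end{equation}
which is invariant under $\cP$. By (\ref{parabolic}) and the singular value
decomposition, each element of $\cS$ is equivalent to one in the \emph{reduced
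form}
\begin{equation}\label{reduced}
P=\mat1X{X^T}1,\qquad Q=\mat0Y{Y^T}0,
\end{equation}
where the blocks now refer to Alice and Bob. Here $X$ is a diagonal $m\times n$
matrix with entries $0\le x_i<1$. With $d_i=(1-x_i^2)^{-1}$ we have
$f=\sum_i\ln d_i\ge0$. In index formulas we set $x_i=0$ and $Y_{ij}=0$ for $i>m$.

We first show that minimizing $f$ keeps the reduced form in a compact set. Let
$h_{AB}$ be the $2m\times2n$ block of $h$ with Alice's rows and Bob's columns, and
let
\begin{equation}\label{W}
W=h_{AB}\,\Omega\,h_{AB}^T\,\Omega,
\end{equation}
with $\Omega$ of the appropriate sizes. Under $k=k_A\oplus k_B\in\cG$ it becomes
$k_AWk_A^{-1}$. Its eigenvalues are the invariants of Ref.~\cite{Wolf}, formed
from $h$ in place of $M$. In the reduced form, with $D_A=(1-XX^T)^{-1}$ and
$D_B=(1-X^TX)^{-1}$, Eq.~(\ref{h}) gives
\begin{equation}\label{hAB}
h_{AB}=\mat{-X-YX^TD_A\bar Y}{YD_B}{D_A\bar Y}{-D_AX}.
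\end{equation}
Therefore
\begin{equation}\label{coercive}
\tfrac12\tr W+\sum_id_ix_i^2
=\sum_{ij}d_id_j\left(|Y_{ij}|^2-x_ix_jY_{ij}\bar Y_{ji}\right)
\ge\sum_{ij}d_id_j(1-x_ix_j)|Y_{ij}|^2\ge\sum_{ij}|Y_{ij}|^2 .
\end{equation}
The first inequality uses $2|Y_{ij}Y_{ji}|\le|Y_{ij}|^2+|Y_{ji}|^2$, and the
second uses $1-x_ix_j\ge1-\max(x_i,x_j)^2$.

Let $h$ be the matrix of $\rho$. Choose $h_j\simeq h$ in reduced form such that
$f(h_j)$ tends to the infimum of $f$ over the class of $h$. The $d_i$ stay bounded
and $\tr W$ is constant, so $Y$ stays bounded by (\ref{coercive}). A subsequence
thus converges to some $h_*\in\cS$ in reduced form. For $k$ near $1$ and $j$
large, Lemma 1 gives $kh_jk^\dagger\simeq h$. Passing to the limit,
\begin{equation}\label{localmin}
f(kh_*k^\dagger)\ge f(h_*)\qquad\text{for all }k\in\cG\text{ near }1 .
\end{equation}

We now show that (\ref{localmin}) forces $h_*$ to split. Take
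$k=\bigl(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\bigr)$ in the basis $\xi$,
with $c=c_A\oplus c_B$ complex symmetric. The lower right block of
$kh_*k^\dagger$ is
\begin{equation}\label{Ec}
E(c)=(1+cQ)\,E\,(1+cQ)^\dagger-cPc^\dagger .
\end{equation}
We have $\tr cQ=0$, $E_{BA}E_{AA}^{-1}=-X^T$ and $E_{AB}E_{BB}^{-1}=-X$. The
change of $f$ is therefore
\begin{equation}
\Delta f=-2\re\tr(c_AYX^T)-2\re\tr(c_BY^TX)+O(c^2).
\end{equation}
The linear term must vanish for all $c$, so $YX^T$ and $Y^TX$ are antisymmetric.
Adding and subtracting these two conditions entry by entry, we obtain
\begin{equation}
(x_i+x_j)(Y_{ij}+Y_{ji})=0,\qquad(x_i-x_j)(Y_{ij}-Y_{ji})=0 .
\end{equation}
Thus $Y$ does not connect modes with different values of $x_i$, and it is
antisymmetric on each sector with a common value $x>0$.

On such a sector, the same unitary $U$ on both sides leaves $X$ fixed and sends
$Y$ to $UYU^T$. Any complex antisymmetric matrix can be brought in this way to a
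direct sum of blocks $y\eps$, $y>0$, and zeros \cite{Youla}. On the sector $x=0$
the two unitaries are independent, and a singular value decomposition makes $Y$
diagonal. We apply these unitaries to $h_*$ and to all the $h_j$. Then $h_*$ is a
direct sum of uncorrelated modes and of blocks
\begin{equation}\label{XY}
(X,Y)=(x,0),\qquad(0,y),\qquad(x\openone_2,\,y\eps),\qquad x,y>0 .
\end{equation}

These blocks are the elementary states. To see this, let $\cN(x,y)$ be the right
side of (\ref{PQ}) minus the identity, for a block (\ref{XY}) in the reduced form
(\ref{reduced}). It is linear in $(x,y)$ and satisfies $\cN^2=x^2+y^2$. The CMs
(\ref{blocks}) are $V=\lambda+\cN(\alpha,\beta)$, and inversion gives
\begin{equation}\label{tau}
1-\left(V+\tfrac12\right)^{-1}=\tau\,[1+\cN(x,y)],\qquad
\tau=\frac{\lambda^2-\frac14-\alpha^2-\beta^2}{(\lambda+\frac12)^2-\alpha^2-\beta^2},
\end{equation}
with $(x,y)$ as in (\ref{xy}). The inversion can be reversed for every small
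$\tau>0$. Hence $\widetilde\rho=h_*^\tau$ is a faithful product of the form
(\ref{decomp}), and elementary states with the same label are equivalent. For
large $j$ the $h_j^\tau$ are states $\rho_j\simeq\rho$. Their CMs converge to that
of $\widetilde\rho$, which implies convergence in trace norm.

It remains to show that the quartets have $y\le1$, and for this we need $\Delta f$
to second order. Omit the uncorrelated modes and take $c$ real. Now $X$ and $Y$
are real commuting square matrices, $YY^T=Y^TY$ is diagonal, and $YX$ is
antisymmetric. With $D=(1-X^2)^{-1}$, Eq.~(\ref{Ec}) yields
\begin{align*}
\ln\det E(c)&=\ln\det E-\tr[(cQ)^2]-\tr[(cP)^2]+O(c^3),\\
E(c)_{AA}&=(1-c_AYX)D(1-c_AYX)^T+c_A(YY^T-1)c_A,
\end{align*}
and the same holds for $E(c)_{BB}$ with $c_B$ and $Y^T$. It follows that
\begin{align}
\Delta f&=q(c_A)+q(c_B)+2\tr(c_AXc_BX)+2\tr(c_AYc_BY^T)+O(c^3),\label{hessian}\\
q(c)&=\tr c^2+\tr[(1-X^2)\,c\,(YY^T-1)\,c]-\tr[(cYX)^2].\nonumber
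\end{align}
Take $c_A=c_B=t\sigma_1$ on one quartet and zero elsewhere. Each $q$ equals
$2t^2[1+(1-x^2)(y^2-1)-x^2y^2]$, and the two mixed terms sum to $4t^2(x^2-y^2)$.
Thus $\Delta f=8t^2x^2(1-y^2)+O(t^3)$, and (\ref{localmin}) requires $y\le1$. This
proves Theorem 1.

\section{Generic Gaussian States}
\label{sec:generic}

The limit in Theorem 1 cannot always be removed. Two modes correlated only in
their positions have $h_{AB}$ of rank one. This rank is invariant, and it equals
$0$ or $2$ for every two-mode state of the form (\ref{decomp}). We now show that
such cases are exceptional.

Since $(W-w)\Omega$ is antisymmetric, every eigenspace of $W$ has even dimension,
and $\det(W-w)$ is the square of a polynomial of degree $m$ in $w$. Let
$w_1,\dots,w_m$ be the roots of that polynomial. In terms of the CM they are the
eigenvalues, each occurring twice, of
\begin{equation}\label{Gamma}
J\,\Gamma\,J\,\Gamma^T,\qquad\Gamma=\left[(M+iJ/2)^{-1}\right]_{AB},
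\end{equation}
as follows by writing (\ref{h}) and (\ref{W}) in the quadrature basis. From
(\ref{hAB}), an uncorrelated mode of Alice contributes $w=0$, and a classical
pair, a squeezed pair and a quartet contribute respectively
\begin{equation}\label{wtable}
w=-\frac{x^2}{1-x^2},\qquad w=y^2,\qquad
w_\pm=\left(\frac{y\pm x\sqrt\kappa}{1-x^2}\right)^2,
\end{equation}
where $\kappa=x^2+y^2-1$.

We call a faithful state \emph{generic} if the $w_j$ are distinct and differ from
$0$ and $1$. This is the nonvanishing of a rational function of $M$. The function
is not identically zero, as $m$ squeezed pairs with suitable labels show. The
nongeneric CMs therefore form a closed set of measure zero.

To describe the remaining invariant, write
\begin{equation}\label{uv}
x=\tanh u,\qquad y=\frac{\cosh v}{\cosh u},\qquad\text{so that}\qquad
w_\pm=\cosh^2(u\pm v).
\end{equation}
Here $v>0$ if $\kappa>0$, while $v=i\varphi$ with $0<\varphi<\pi/2$ if $\kappa<0$
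and $y>0$. To a squeezed pair with $\kappa>0$ we attach the interval $(-v,v)$. To
a quartet with $\kappa>0$ we attach the interval $(u-v,u+v)$ and its mirror image
$(-u-v,-u+v)$. Other factors carry no interval. Two intervals \emph{cross} if they
overlap and neither contains the other. Finally, for real $s$ let $h[s]$ be $h$
with its $AB$ and $BA$ blocks multiplied by $\tanh s$, and put
\begin{equation}\label{nu}
\nu(s)=\tfrac12\left(\text{number of positive eigenvalues of }h[s]\;-\;N\right).
\end{equation}
This function is invariant under $\cG$, because $h[s]$ transforms by congruence.

\medskip
\emph{Theorem 2: Every generic Gaussian state is equivalent to a product
(\ref{decomp}) in which no two intervals cross. The labels $(x,y)$ of the factors
of such a product are uniquely determined. Two generic states of $m\times n$ modes
are equivalent iff they have the same numbers $w_j$ and the same function $\nu$.}
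\medskip

Let $R$ equal $+1$ on Alice's indices and $-1$ on Bob's, and put $R'=hRh^{-1}$ and
$T=RR'$. Both $R'$ and $T$ transform by similarity under $\cG$. Exactness will
follow from the next lemma.

\medskip
\emph{Lemma 2: If $T$ is diagonalizable, then $\rho\simeq\widetilde\rho$ in
Theorem 1. For a generic state, $T$ is diagonalizable.}
\medskip

For the first claim, let $T_j,R'_j$ and $T_*,R'_*$ belong to $h_j$ and $h_*$. The
minimal polynomial of $T$ has simple roots $\mu$. It annihilates every $T_j$, and
hence $T_*$. The spectral projections $\Pi_\mu$ of all these matrices are
therefore given by the same interpolation polynomials. So
$k_j=\sum_\mu\Pi_\mu(T_j)\Pi_\mu(T_*)$ tends to $1$, and $T_jk_j=k_jT_*$. Because
$RTR=T^{-1}$, conjugation by $R$ exchanges $\Pi_\mu$ and $\Pi_{1/\mu}$. Thus $k_j$
commutes with $R$, and $R'_jk_j=k_jR'_*$.

Write $k^\sharp=\Omega k^T\Omega^{-1}$, so that $k$ is symplectic iff
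$k^\sharp k=1$. By (\ref{anti}), $\sharp$ fixes $R'_j$ and $R'_*$, as well as $R$.
Hence $k_j^\sharp k_j$ commutes with $R$ and $R'_*$. Defining roots by their power
series about $1$, we find that $l_j=k_j(k_j^\sharp k_j)^{-1/2}$ lies in $\cG$,
tends to $1$, and satisfies $R'_jl_j=l_jR'_*$. The matrix
$h'_j=l_j^{-1}h_j(l_j^\dagger)^{-1}$ then has $h'_jR(h'_j)^{-1}=R'_*$. So
$\gamma_j=h_*^{-1}h'_j$ commutes with $R$. It is also symplectic and tends to $1$.
As $h'_j$ is Hermitian, $h_*\gamma_j=\gamma_j^\dagger h_*$, and therefore
\begin{equation}
h'_j=(\gamma_j^{1/2})^\dagger\,h_*\,\gamma_j^{1/2},\qquad\gamma_j^{1/2}\in\cG .
\end{equation}
Thus $h_j$ arises from $h_*$ through an element of $\cG$ that tends to $1$, and
Lemma 1 gives $h_j\simeq h_*$ for large $j$.

The second claim uses the usual analysis of two projections \cite{Halmos}. For a
generic state $W$ is diagonalizable, since it has $m$ eigenspaces of dimension at
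least two. From $h^{-1}=\Omega h^T\Omega$ we get $R'_{AA}=1-2W$, and $R'^2=1$ gives
\begin{equation*}
R'_{AB}R'_{BA}=4W(1-W),\qquad R'_{AA}R'_{AB}=-R'_{AB}R'_{BB},\qquad
R'_{BA}R'_{AA}=-R'_{BB}R'_{BA}.
\end{equation*}
The first product is invertible, so Bob's space is the direct sum of the kernel of
$R'_{AB}$ and the range of $R'_{BA}$. The kernel is invariant under $R$ and $R'$,
and on it $T=-R'$ is an involution. The sum of the range and Alice's space is also
invariant. On it $(T+T^{-1})/2=R'_{AA}\oplus(-R'_{BB})$ is similar to two copies
of $1-2W$. There $T$ is annihilated by $\prod_j[T^2-2(1-2w_j)T+1]$, which has
simple roots. This proves the lemma.

We next show that the intervals of $h_*$ do not cross. A quartet with $y\le1$ has
$v\le u$, so its two intervals lie on opposite sides of $0$. The intervals of
squeezed pairs are nested. By mirror symmetry it is enough to compare
$(u_1-v_1,u_1+v_1)$ with $(u_2-v_2,u_2+v_2)$, where factor 1 is a quartet. They
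cross iff $|v_1-v_2|<|u_1-u_2|<v_1+v_2$, that is, iff
$|\cosh(u_1-u_2)-\cosh v_1\cosh v_2|<\sinh v_1\sinh v_2$. Dividing by
$\cosh u_1\cosh u_2$ and squaring turns this into $\delta<0$, where
\begin{equation}
\delta=(1-x_1x_2-y_1y_2)^2-\kappa_1\kappa_2=\chi-2(x_1x_2+y_1y_2),\qquad
\chi=x_1^2+y_1^2+x_2^2+y_2^2-(x_1y_2-x_2y_1)^2 .
\end{equation}
Apply (\ref{hessian}) with $c_A$ and $c_B$ having only entries that connect factor
1 to factor 2. If factor 2 is a quartet, take these off-diagonal blocks to be
$t\openone_2$ for $c_A$ and $-t\openone_2$ for $c_B$. Each $q$ is then
$2t^2\chi$, and the mixed terms sum to $-8t^2(x_1x_2+y_1y_2)$. If factor 2 is a
squeezed pair, take the columns $te$ and $t\eps e$, with $e=(1,0)^T$. Each $q$ is
then $t^2\chi$, and the mixed terms sum to $-4t^2y_1y_2$. To second order,
$\Delta f$ equals $4t^2\delta$ in the first case and $2t^2\delta$ in the second.
By (\ref{localmin}), $\delta\ge0$, so there is no crossing.

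For uniqueness we need the fact that, for a product of elementary states,
\begin{equation}\label{count}
\nu(s)=\text{number of intervals that contain }s .
\end{equation}
Both sides are additive over factors and vanish for a thermal mode. A quartet with
$x=0$ or $y=0$ is equivalent to two identical pairs, so it suffices to treat
quartets with these cases included. Put $t=\tanh s$ and $d=(1-x^2)^{-1}$, and let
$\sigma_1$ exchange Alice and Bob. By (\ref{h}), the upper left, upper right and
lower right blocks of $h[s]$ are
\begin{equation*}
d\kappa\,(1+tx\sigma_1)\otimes\openone_2,\qquad
dy\mat{-x}{t}{-t}{x}\otimes\eps,\qquad
d\,(1-tx\sigma_1)\otimes\openone_2 .
\end{equation*}
The last is positive definite. Its Schur complement has the doubly degenerate
eigenvalues
\begin{equation}
\frac{d}{1\pm tx}\left[\kappa(1\pm tx)^2-y^2(t\pm x)^2\right].
\end{equation}
These are positive iff $\kappa>0$ and $|\tanh(s\pm u)|<\sqrt\kappa/y=\tanh v$.
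This proves (\ref{count}).

Now consider any generic product whose intervals do not cross. By (\ref{wtable})
it has no uncorrelated mode on Alice's side and no factor with $\kappa=0$. Each
$w_j<0$ determines a classical pair, and each $w_j\in(0,1)$ determines a squeezed
pair. Each conjugate pair of nonreal $w_j$ determines a quartet with $\kappa<0$,
because $\cosh^2(u+i\varphi)$ is injective for $u>0$, $0<\varphi<\pi/2$. The
remaining values $w_j=\cosh^2\theta_j>1$ give the endpoints $\pm\theta_j$ of the
intervals, and these endpoints are all distinct. By (\ref{count}), the jumps of
$\nu$ tell left endpoints from right ones. Without crossings, each right endpoint
must close the most recently opened interval that is still open. This fixes the
intervals, and with them the remaining labels. The labels are thus functions of
the invariants $w_j$ and $\nu$, and Theorem 2 follows.

\section{Entanglement of the Factors}
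\label{sec:ent}

We finally determine which factors of the decomposition are entangled.

\medskip
\emph{Lemma 3: An elementary state is PPT iff $y\le1$, and it is separable iff
$x^2+y^2\le1$.}
\medskip

Transposing Bob's modes in (\ref{kernel}) exchanges $X$ and $Y$. The condition
$P\ge0$ for the transposed operator is therefore $y\le1$. Put $r^2=x^2+y^2$. If
$r\le1$, the matrix (\ref{tau}) is positive semidefinite. Then $M\ge\frac12$, and
the state is a mixture of coherent states. This settles the pairs.

For a quartet with $r>1$, let $\ket{A_i}$, $\ket{B_j}$ and $\ket{A_iB_j}$ be the
Fock states with one photon in each listed mode. Every separable state satisfies
\begin{equation}\label{witness}
\re\sum_{ij}\Big[x\,\delta_{ij}\bra{A_i}\rho\ket{B_j}
+y\,\eps_{ij}\bra{A_iB_j}\rho\ket0\Big]
\le\frac r2\sum_i\Big[\bra{A_i}\rho\ket{A_i}+\bra{B_i}\rho\ket{B_i}\Big].
\end{equation}
It is enough to check this for a pure product state. Choose its vacuum amplitudes
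$\phi_0,\psi_0$ nonnegative, and let $\phi,\psi\in\mathbb C^2$ be its one-photon
amplitudes. The left side is
$\phi_0\psi_0\re(x\,\psi^\dagger\phi+y\,\phi^T\eps\psi)$. Since
$|\psi^\dagger\phi|^2+|\phi^T\eps\psi|^2=|\phi|^2|\psi|^2$, this is at most
$r\phi_0\psi_0|\phi||\psi|\le\frac r2(\psi_0^2|\phi|^2+\phi_0^2|\psi|^2)$, which
is the right side. For the quartet, (\ref{kernel}) shows that the two sides of
(\ref{witness}) are $2\tau r^2\bra0\rho\ket0$ and $2\tau r\bra0\rho\ket0$. The
inequality is violated, and the lemma is proved.

In (\ref{decomp}), then, only squeezed pairs can have a nonpositive partial
transpose, and every entangled quartet is bound entangled. This has a consequence
for Gaussian states of any rank.

\medskip
\emph{Theorem 3: (a) Let $\rho$ be any entangled Gaussian state. Adding
arbitrarily weak classical noise, passing to an equivalent state and discarding
modes reduces $\rho$ to an entangled squeezed pair if $\rho$ is not PPT, and to a
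bound entangled quartet if it is. (b) In Theorem 1, $\widetilde\rho$ is entangled
iff $\rho$ is.}
\medskip

For (a), shared random displacements replace $M$ by $M+\Delta$, for any chosen
$\Delta>0$. They preserve the PPT property. The separable CMs and the PPT CMs form
closed sets, and the nongeneric ones have measure zero. We can therefore choose
$\Delta$ as small as we like with $M+\Delta$ generic and entangled, and PPT iff
$M$ is. Theorem 2 and Lemma 3 then supply the required factor.

For (b), if $\rho$ is separable then so are the $\rho_j$ and their limit. Suppose
$\rho$ is entangled, and choose $\Delta$ as above. By (\ref{count}), the state
$M+\Delta$ has $\nu(s)>0$ on an open interval. By (\ref{h}), $h$ decreases when
$M$ increases. So does $h[s]=\frac{1+t}2h+\frac{1-t}2RhR$, where $t=\tanh s$.
Hence $\rho$ also has $\nu(s)>0$ on that interval. The determinant of $h[s]$ is
invariant under $\cG$, and it is a polynomial in $t$ that does not vanish at
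$t=1$. For all but finitely many $s$, the limit $h_*[s]$ is therefore nonsingular
and has the same inertia as $h[s]$. By (\ref{count}), $\widetilde\rho$ has a
factor with $\kappa>0$, and so it is entangled.

Bound entangled Gaussian states were first found by Werner and Wolf \cite{WW}, with
two modes on each side. Theorem 3 shows that every larger example contains one of
this size. The quartets also show that the size of our factors is optimal. A
quartet with $y<1<x^2+y^2$ has a whole neighborhood of PPT entangled states. None
of these is equivalent to a product of $1\times1$ Gaussian states, since for such
states PPT implies separability \cite{Simon}. We have not classified the
nongeneric states. In particular, for mixed states that are not faithful we claim
only Theorem 3(a).

We close by comparing with the isotropic case. If all symplectic eigenvalues equal
$\lambda_0>\frac12$, the normal form of Ref.~\cite{BR} is already of the form
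(\ref{decomp}), and no filter is needed. It contains only thermal modes and
squeezed pairs with $\beta^2=\lambda^2-\lambda_0^2$. The condition $y>1$ then
becomes the condition $\lambda>\lambda_0^2+\frac14$ found there. For a generic
state the corresponding statement follows from Theorem 2, Lemma 3 and
(\ref{wtable}): the state is entangled iff the matrix (\ref{Gamma}) has a real
eigenvalue greater than one.

\begin{thebibliography}{99}

\bibitem{HW} A. S. Holevo and R. F. Werner, Phys. Rev. A {\bf 63}, 032312 (2001).

\bibitem{BR} A. Botero and B. Reznik, Phys. Rev. A {\bf 67}, 052311 (2003).

\bibitem{GECP} G. Giedke, J. Eisert, J. I. Cirac and M. B. Plenio, Quantum Inf.
Comput. {\bf 3}, 211 (2003).

\bibitem{SAI} A. Serafini, G. Adesso and F. Illuminati, Phys. Rev. A {\bf 71},
032349 (2005).

\bibitem{LSA} L. Lami, A. Serafini and G. Adesso, New J. Phys. {\bf 20}, 023030
(2018).

\bibitem{KBS} N. Klco, D. H. Beck and M. J. Savage, arXiv:2110.10736.

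\bibitem{GK} B. Gao and N. Klco, arXiv:2402.13881.

\bibitem{Wolf} M. M. Wolf, Phys. Rev. Lett. {\bf 100}, 070505 (2008).

\bibitem{VDD} F. Verstraete, J. Dehaene and B. De Moor, Phys. Rev. A {\bf 64},
010101(R) (2001); {\bf 68}, 012103 (2003).

\bibitem{Spee} C. Spee, K. Schwaiger, G. Giedke and B. Kraus, arXiv:1712.07560.

\bibitem{GKraus} G. Giedke and B. Kraus, Phys. Rev. A {\bf 89}, 012335 (2014).

\bibitem{RL} T. C. Ralph and A. P. Lund, AIP Conf. Proc. {\bf 1110}, 155 (2009).

\bibitem{Micuda} M. Mi\v{c}uda \emph{et al.}, Phys. Rev. Lett. {\bf 109}, 180503
(2012).

\bibitem{Hertz} A. Hertz, M. Arnhem, A. Asadian and N. J. Cerf, arXiv:2104.07510.

\bibitem{Fiurasek} J. Fiur\'a\v{s}ek, Phys. Rev. A {\bf 82}, 042331 (2010). The
invariant found there is $1/y$ for a squeezed pair.

\bibitem{KN} G. Kempf and L. Ness, in \emph{Algebraic Geometry}, Lecture Notes in
Mathematics Vol. 732 (Springer, 1979), p. 233.

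\bibitem{BB} R. Balian and E. Br\'ezin, Nuovo Cimento B {\bf 64}, 37 (1969);
R. Howe, Proc. Sympos. Pure Math. {\bf 48}, 61 (1988).

\bibitem{Youla} D. C. Youla, Canad. J. Math. {\bf 13}, 694 (1961).

\bibitem{Halmos} P. R. Halmos, Trans. Amer. Math. Soc. {\bf 144}, 381 (1969).

\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. {\bf 86}, 3658 (2001).

\bibitem{Simon} R. Simon, Phys. Rev. Lett. {\bf 84}, 2726 (2000).

\end{thebibliography}
\end{document}
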